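\documentclass[twoside,a4paper,12pt,centertags]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\dirac}{{\mathbf D}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mC}{{\mathcal C}}
\newcommand{\bdy}{\partial\Omega}
\newcommand{\wedg}{\mathbin{\scriptstyle{\wedge}}}
\newcommand{\lctr}{\mathbin{\lrcorner}}
\newcommand{\scl}[2]{\langle #1,#2\rangle}
\newcommand{\hk}{{\hat k}}
\newcommand{\he}{{\hat\epsilon}}
\newcommand{\hm}{{\hat\mu}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\swp}{WP}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
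\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Invertibility of the Dirac integral equations]
{A short proof of invertibility for the Dirac integral equations of
electromagnetic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorems of Helsing and Ros\'en on the
well-posedness of the Helmholtz and Maxwell transmission problems across
Lipschitz interfaces, and on the invertibility of their Dirac integral
equations in the energy trace space. One argument covers two and three
dimensions. It rests on an energy identity, on the div-curl lemma in $\R^n$
combined with a reflection, and on a homotopy to the identity. It uses no
Hodge decomposition and no duality, and it bounds the critical interval
explicitly. We also show that a condition on the permeabilities, assumed in
the original proof but left out of one clause of the three-dimensional
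statement, cannot be omitted.
\end{abstract}

\keywords{Maxwell transmission problem, Dirac equation, Boundary integral
equation, Div-curl lemma, Sign-changing coefficients}

\maketitle

\section{Introduction}

This paper concerns the boundary integral equation (BIE) that Helsing and
Ros\'en~\cite{HR} devised for time-harmonic scattering by a homogeneous
Lipschitz object. Their main results, \cite[Thms.~2.2, 2.3]{HR}, say that the
transmission problem is well posed and that the BIE is invertible, for a range
of complex material parameters which includes negative permittivities. We give
a simpler proof of both theorems.

The BIE comes from embedding Maxwell's equations into an elliptic Dirac
equation, as in Picard~\cite{Picard} and McIntosh and Mitrea~\cite{MM}. The
theory of such transmission problems in the energy norm is due to
Axelsson~\cite{Ax}. The only proof of the two theorems known to us is the
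original one, on which later work such as \cite{HKR} relies. It first solves
the Helmholtz and Maxwell problems separately. This takes compact Hodge
potentials on Lipschitz domains from \cite{AM}, estimates from \cite{Ax}, and a
perturbation argument in spaces which move with the wavenumbers and are
controlled by Hodge decompositions on the boundary. The Dirac problem is then
assembled from these pieces in each dimension, and the BIE is reached by
duality.

We go in the opposite direction and begin with the BIE, which acts on one fixed
space. The scheme is
\[
 \text{injective}\;+\;\text{homotopic to $I$ through semi-Fredholm operators}
 \;\Longrightarrow\;\text{invertible},
\]
and existence for the Helmholtz and Maxwell problems comes out as a corollary.
The ingredients, and their origins, are as follows.

\begin{itemize}
\item All Fredholm estimates come from Lemma~\ref{lem:compact}, applied first
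to a Dirac field and then to its exterior derivative. The lemma combines the
div-curl lemma of Murat and Tartar~\cite{Murat}, in its version for
forms~\cite{RRT}, with a local reflection. Orthogonality in $\R^n$ of exact and
coexact fields also drives the estimates in \cite{Ax,HR}, where it is applied
to extended Hodge potentials. Testing with reflected fields is the
$T$-coercivity idea of Bonnet-Ben Dhia, Chesnel and
Ciarlet~\cite{BCC1,BCC2}; see also Nguyen and Sil~\cite{NS}.

\item Uniqueness comes from the energy identity used in \cite{KR,KM,Ax,HR}. We
write it once for all degrees, and observe that the excluded parameters are
quotients of two sectors. This replaces the nine cases in \cite{HR}. The
triangular structure of the Dirac problem is taken from \cite{HR}, but we need
no estimates for it.

\item In place of duality we evaluate each Cauchy integral on the other side of
the interface as well. This is the classical device for proving injectivity of
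a BIE~\cite{KR,KM}. Here it gives the semi-Fredholm property too.

\item One clause of \cite[Thm.~2.3]{HR} needs a correction. It asserts
well-posedness of the Maxwell problem with no condition on the permeability
ratio $\hm$, whereas the result from which it is derived,
\cite[Prop.~8.3]{HR}, assumes that $\hm$ is outside the critical interval.
Section~\ref{sec:example} shows that the clause is false without this
assumption, so we include it. It is automatic for non-magnetic materials, and
\cite{HR} already imposes it for the BIE. Everything else in the two theorems
is proved as stated there.
\end{itemize}

No result of \cite{HR} or \cite{Ax} is used. What we quote is standard: the
invariance of the exterior derivative under bi-Lipschitz maps, basic properties
of the Helmholtz fundamental solution, Rellich's lemma, Rellich's compactness
theorem, and the stability of the index.

\section{The integral equations}\label{sec:results}

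Let $n\in\{2,3\}$, and let $\Omega^+\subset\R^n$ be a bounded Lipschitz domain
with boundary $\bdy$, outward unit normal $\nu$ and connected exterior
$\Omega^-$. It suffices that $\bdy$ can be flattened locally by bi-Lipschitz
maps. Write $\hat x=x/|x|$, $B_R=\{|x|<R\}$ and $\Omega^-_R=\Omega^-\cap B_R$,
with $R$ large. The parameters are nonzero complex numbers $k_+,k_-,\he$ with
$\im k_\pm\ge0$, and we put $\hk=k_+/k_-$ and $\hm=\hk^2/\he$. The
\emph{critical interval} is
\[
  \Sigma=[-C(\bdy),-1/C(\bdy)],
\]
where $C(\bdy)\ge1$ is the constant in \eqref{eq:C} below. It depends only on
the Lipschitz constants of the flattening maps. If $\bdy$ is locally a graph
with Lipschitz constant $L$, one can take $C(\bdy)=(L+\sqrt{1+L^2})^2$.

\begin{defn}\label{defn:wp}
Let $\phi_\pm=|\arg(k_\pm/i)|\in[0,\pi/2]$. Let $S_0=(0,\infty)$, and
$S_\phi=\{z\ne0: |\arg z|<\phi\}$ for $\phi>0$. The set $\swp(k_-,k_+)$ is the
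complement in $\C\setminus\{0\}$ of
\[
  -S_{\phi_++\phi_-}\quad\text{if }\phi_+<\pi/2,\qquad\quad
  iS_{\phi_-}\cup(-iS_{\phi_-})\quad\text{if }\phi_+=\pi/2.
\]
\end{defn}

Separating out $S_0$ in each alternative gives the four cases of
\cite[Def.~2.1]{HR}, so this is the same set. It contains $(0,\infty)$. Both it
and $\Sigma$ are invariant under $z\mapsto1/z$.

The energy trace space $\mH$, the Cauchy integral $\mC_k$ and its boundary
operator $E_k$ are defined in Sections~\ref{sec:traces} and~\ref{sec:cauchy}.
Densities are written in the frames $\{1,\nu\tau,\nu,\tau\}$ and
$\{1,\tau\theta,\theta\nu,\nu\tau,\nu\tau\theta,\nu,\tau,\theta\}$, where
$\{\nu,\tau\}$ and $\{\nu,\tau,\theta\}$ are positive orthonormal frames on
$\bdy$. In both dimensions the BIE reads
\begin{equation}\label{eq:bie}
  (I+PE_{k_+}N'-NE_{k_-}P')h=2Nf^0,
\end{equation}
where, for diagonal matrices $M,W,P'$ given below,
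\begin{equation}\label{eq:PN}
  P=(M+W)^{-1}(P')^{-1},\qquad N=PM,\qquad N'=WP'.
\end{equation}
The resulting $P,P',N,N'$ are the matrices of \cite[Sec.~2]{HR}. We call a
transmission problem \emph{well posed} if it has a unique solution, and the
norm of this solution on $\Omega^+$ and $\Omega^-_R$ is bounded by a constant
times $\|f^0\|_\mH$.

For $n=2$, given an incoming wave $U^0$, we seek $U^+\in H^1(\Omega^+)$ and
$U^-\in H^1(\Omega^-_R)$ such that
\begin{equation}\label{eq:helm}
\begin{cases}
 \Delta U^\pm+k_\pm^2U^\pm=0 &\text{in }\Omega^\pm,\\
 U^+=U^-+U^0,\quad \partial_\nu U^+=\he\,\partial_\nu(U^-+U^0)
   &\text{on }\bdy,\\
 \partial_{\hat x}U^--ik_-U^-=o(|x|^{-1/2}e^{\im k_-|x|})
   &\text{as }x\to\infty.
\end{cases}
\end{equation}
Here $f^0$ is the trace of $ik_-U^0+\nabla U^0$, and
\begin{equation}\label{eq:M2}
\begin{aligned}
 M&=\diag[\,\hk,\ |\hk|,\ \he,\ 1\,],\qquad
 W=\diag[\,|\hk|,\ \hk,\ 1,\ \hk/|\hk|\,],\\
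 P'&=\diag[\,(\hk+|\hk|)^{-1/2},\ (\hk+|\hk|)^{-1/2},\ 1,\
       |\hk|/(\hk+|\hk|)\,].
\end{aligned}
\end{equation}

\begin{thm}\label{thm:2d}
Let $n=2$, $\he\notin\Sigma$ and $\he/\hk\in\swp(k_-,k_+)$. Then
\eqref{eq:helm} is well posed. If also $\hk\notin(-\infty,0]$, then the
operator in \eqref{eq:bie} is invertible on $\mH$, and with $h^+=N'h$ and
$h^-=P'h$ we have
\[
  ik_\pm U^\pm+\nabla U^\pm=\mC_{k_\pm}h^\pm\quad\text{in }\Omega^\pm .
\]
\end{thm}

For $n=3$, given an incoming wave $E^0,B^0$, we seek $E^\pm,B^\pm$, in $L_2$ on
$\Omega^+$ and $\Omega^-_R$, such that
\begin{equation}\label{eq:maxw}
\begin{cases}
 \nabla\times E^\pm=ik_\pm B^\pm,\quad \nabla\times B^\pm=-ik_\pm E^\pm
    &\text{in }\Omega^\pm,\\
 \nu\times E^+=\nu\times(E^-+E^0) &\text{on }\bdy,\\
 \nu\times B^+=(\hk/\he)\,\nu\times(B^-+B^0) &\text{on }\bdy,\\
 |\hat x\times E^--B^-|+|\hat x\times B^-+E^-|=o(|x|^{-1}e^{\im k_-|x|})
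    &\text{as }x\to\infty.
\end{cases}
\end{equation}
(We have corrected a misprinted sign in the second Silver--M\"uller condition.)
Here $f^0$ is the trace of $E^0+{*B^0}$, where $*$ is the Hodge star, and with
$\hat c=1/\hk$,
\begin{equation}\label{eq:M3}
\begin{aligned}
 M&=\diag[\,\hat c,\ \hat c,\ \hk/\he,\ \hk/\he,\ |\hk|/\hk,\ 1/\he,\ 1,\ 1\,],\\
 W&=\diag[\,1,\ |\hat c|,\ \hat c,\ \hat c,\ 1,\ 1,\ \hat c,\ \hat c\,],\\
 P'&=\diag[\,1,\ (\hat c+|\hat c|)^{-1/2},\ \hat c^{-1/2},\ \hat c^{-1/2},\
      1,\ 1,\ (\hat c+1)^{-1},\ (\hat c+1)^{-1}\,].
\end{aligned}
\end{equation}

\begin{thm}\label{thm:3d}
Let $n=3$, $\he,\hm\notin\Sigma$ and $\he/\hk\in\swp(k_-,k_+)$. Then
\eqref{eq:maxw} is well posed. If also $\hk\notin(-\infty,0]$, then the
operator in \eqref{eq:bie} is invertible on $\mH$, and with $h^+=N'h$ and
$h^-=P'h$ we have
\[
  E^\pm+{*B^\pm}=\mC_{k_\pm}h^\pm\quad\text{in }\Omega^\pm .
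\]
\end{thm}

The layer potential formulas for the fields in \cite[Thms.~2.2, 2.3]{HR} are
the components of these two identities.

\begin{proof}[Proof of Theorems~\ref{thm:2d} and~\ref{thm:3d}]
Since $-1\in\Sigma$, the hypotheses for the BIE make $M+W$ and $P'$ invertible.
With $E_k^\pm=(I\pm E_k)/2$, \eqref{eq:PN} shows that the operator in
\eqref{eq:bie} is $2PTP'$, where
\begin{equation}\label{eq:T}
  T=E^+_{k_+}W+ME^-_{k_-}.
\end{equation}
Thus \eqref{eq:bie} is the equation $Th^-=Mf^0$, and $h^+=Wh^-$. In
Section~\ref{sec:existence} we prove that operators of the form \eqref{eq:T}
are invertible under algebraic conditions on $M$ and $W$. In
Section~\ref{sec:matrices} we check these conditions, and deduce
well-posedness and the formulas for the fields.
\end{proof}

\section{Multivector fields and their traces}\label{sec:traces}

Fields take values in the complex exterior algebra of $\R^n$, and $u_j$ denotes
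the part of $u$ of degree $j$. It is zero unless $0\le j\le n$. Inner products
are conjugate linear in the second argument. For a real vector $\xi$, the
interior product $\xi\lctr$ is the adjoint of $\xi\wedg$, the Clifford product
is $\xi u=\xi\wedg u+\xi\lctr u$, and
\begin{equation}\label{eq:symbol}
 |\xi|^2\scl uv=\scl{\xi\wedg u}{\xi\wedg v}+\scl{\xi\lctr u}{\xi\lctr v}.
\end{equation}
We write $d=\nabla\wedg$, $\delta=\nabla\lctr$ and $\dirac=d+\delta$, so that
$d^2=\delta^2=0$ and $\dirac^2=\Delta$. The space $H(d)$ consists of the
$u\in L_2$ with $du\in L_2$, and $H(\delta)$ is defined likewise. The Hodge
star interchanges them.

Cover $\bdy$ by finitely many open sets $V$ in which it is flattened by a
bi-Lipschitz map. Conjugating the flat reflection by this map gives a
bi-Lipschitz involution $\rho:V\to V$ which fixes $V\cap\bdy$ and swaps
$V\cap\Omega^+$ and $V\cap\Omega^-$. Fix $C(\bdy)\ge1$ such that the pullbacks
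satisfy
\begin{equation}\label{eq:C}
  \|\rho^*u\|^2_{L_2(V)}\le C(\bdy)\|u\|^2_{L_2(V)}.
\end{equation}
If $\sigma_1\ge\dots\ge\sigma_n$ are the singular values of the Jacobian of
$\rho$, a change of variables shows that any bound for the quotients
$\sigma_1\cdots\sigma_j/(\sigma_{j+1}\cdots\sigma_n)$, $0\le j\le n$, will do.
So $\operatorname{Lip}(\rho)^n$ works. For a graph $x_n=\varphi(x')$ take
$\rho(x)=(x',2\varphi(x')-x_n)$. Its singular values are
$(|\nabla\varphi|+\sqrt{1+|\nabla\varphi|^2})^{\pm1}$ and, if $n=3$, also $1$.
This gives the constant stated in Section~\ref{sec:results}.

Bi-Lipschitz pullbacks preserve $H(d)$ and commute with $d$; see \cite{AM} or
\cite[Lem.~4.4]{BPS}. Consequently, if $u\in H(d,V\cap\Omega^\pm)$, and $u$ and
$du$ are extended by zero, then
\begin{equation}\label{eq:reflect}
  d(u+\rho^*u)=du+\rho^*du\quad\text{in }V.
\end{equation}
Indeed, it is enough to check this for the flat reflection and smooth $u$,
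where the tangential parts of $u$ and $\rho^*u$ agree on the interface.

A \emph{piecewise field} is a pair $u=(u^+,u^-)$ of fields in $\Omega^\pm$ which
are in $L_2$ on bounded sets. It is differentiated in each domain separately,
and convergence in $L_{2,\loc}$ means convergence in $L_2(B_R\setminus\bdy)$
for every $R$. For $t\in\C$, let
\[
  [u]_t=u^+\ \text{ in }\Omega^+,\qquad [u]_t=tu^-\ \text{ in }\Omega^-.
\]
We regard $[u]_t$ as a distribution on $\R^n$, so that derivatives outside the
bracket see the interface. If $du$, respectively $\delta u$, is again a
piecewise field, the tangential and normal traces of $u^\pm$ are the
distributions supported on $\bdy$ for which
\begin{equation}\label{eq:glue}
\begin{aligned}
 d[u]_t&=[du]_t-(\nu\wedg u^+-t\,\nu\wedg u^-),\\
 \delta[u]_t&=[\delta u]_t-(\nu\lctr u^+-t\,\nu\lctr u^-)
\end{aligned}
\end{equation}
for all $t$. For smooth fields they are the usual products times surface
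measure. Applying $d$ and $\delta$ to \eqref{eq:glue} gives
\begin{equation}\label{eq:commute}
  d(\nu\wedg u^\pm)=-\nu\wedg du^\pm,\qquad
  \delta(\nu\lctr u^\pm)=-\nu\lctr\delta u^\pm .
\end{equation}

The \emph{energy trace space} $\mH$ is the Hilbert space of pairs
$h=(\nu\wedg u,\nu\lctr v)$ with $u\in H(d,\R^n)$ and $v\in H(\delta,\R^n)$,
equipped with the quotient norm. We denote the two entries by $\nu\wedg h$ and
$\nu\lctr h$. This is the space called $\mH_2$ or $\mH_3$ in
\cite[Sec.~5]{HR}. Its description by fractional Sobolev spaces~\cite{BCS} will
not be needed. By \eqref{eq:reflect}, a partition of unity and the Hodge star,
the traces from $H(d)$ and $H(\delta)$ on $\Omega^+$ or $\Omega^-_R$ are bounded
into $\mH$. By \eqref{eq:glue} and \eqref{eq:commute},
\begin{equation}\label{eq:Hminus}
 \nu\wedg h,\quad \nu\lctr h,\quad d(\nu\wedg h),\quad \delta(\nu\lctr h)
 \quad\text{are bounded in $H^{-1}(\R^n)$ by a constant times }\|h\|_\mH.
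\end{equation}

A \emph{jump matrix} is an operator on $\mH$ which multiplies $\nu\wedg h_j$ by
a constant $t_j\ne0$, $0\le j\le n-1$, and $\nu\lctr h_j$ by a constant
$s_j\ne0$, $1\le j\le n$. In our frames it is
\[
  \diag[t_0,s_2,s_1,t_1]\qquad\text{or}\qquad
  \diag[t_0,t_2,s_2,s_2,s_3,s_1,t_1,t_1].
\]
All the diagonal matrices in Section~\ref{sec:results} have this form.

\section{The Cauchy integral}\label{sec:cauchy}

For $k\ne0$ with $\im k\ge0$, let $G_k$ denote convolution with
$\frac i4H_0^{(1)}(k|x|)$ if $n=2$, and with $e^{ik|x|}/(4\pi|x|)$ if $n=3$.
Then $(\Delta+k^2)G_k=-I$, and $G_k$ maps $H^{-1}$ distributions supported on
$\bdy$ boundedly into $H^1(B_R)$. It is norm continuous in $k$, because the
difference of two kernels and its derivatives of order at most two tend to zero
in $L_{1,\loc}$ as the wavenumbers merge.

Call a field \emph{outgoing} if it equals $G_kg$ outside a ball, for some
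compactly supported distribution $g$. Derivatives and components of outgoing
fields are outgoing. We use the following facts from scattering theory
\cite{CK}, \cite[Sec.~9.3]{Rosen}.
\begin{itemize}
\item If $\im k>0$, outgoing fields decay exponentially.
\item If $k$ is real, a solution of $\Delta U+k^2U=0$ in $\Omega^-$ with
$\int_{|x|=R}|U|^2d\sigma\to0$ is zero (Rellich's lemma).
\item A solution of $\Delta U+k^2U=0$, or of $\dirac F=ikF$, in $\Omega^-$ is
outgoing if and only if $\partial_{\hat x}U-ikU$, respectively $(\hat x-1)F$, is
$o(|x|^{(1-n)/2}e^{\im k|x|})$. For $F=E+{*B}$ this is the radiation condition
in \eqref{eq:maxw}.
\end{itemize}

\begin{rem}
As the exponential factor in the last fact is less familiar, we recall the
reason. Outgoing solutions satisfy the conditions by the asymptotics of the
kernel. Conversely, cut off a solution near $\overline{\Omega^+}$ and subtract
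the outgoing solution with the same source. This leaves an entire solution
$U$ or $F$ which satisfies the condition. Its spherical harmonic coefficients
are multiples of $b(r)=r^{1-n/2}J_{l+n/2-1}(kr)$, and neither $b$ nor $b'-ikb$
is $o(r^{(1-n)/2}e^{r\im k})$. Hence $U=0$. For $F$ we have
$\int_{|x|=r}\scl{\hat xF}F=-2\im k\int_{B_r}|F|^2\le0$. Therefore
$2\int_{|x|=r}|F|^2\le\int_{|x|=r}|(\hat x-1)F|^2=o(e^{2r\im k})$, and $F=0$.
\end{rem}

The Cauchy integral of $h\in\mH$ is
\[
  \mC_kh=(\dirac+ik)G_k(\nu\wedg h+\nu\lctr h).
\]
It is outgoing and solves $\dirac F=ikF$ off $\bdy$. We obtain its jump
relation by distribution calculus, in the manner of \cite{Costabel,SH}.

\begin{lem}\label{lem:cauchy}
The restrictions of $F=\mC_kh$ to $\Omega^+$ and $\Omega^-_R$ belong to
$H(d)\cap H(\delta)$, and their traces satisfy $f^+-f^-=h$. The maps from $h$
to these restrictions are bounded, and norm continuous in $k$.
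\end{lem}

\begin{proof}
Put $p=\nu\wedg h$ and $q=\nu\lctr h$. Since $d\delta=\Delta-\delta d$, we have
in $\R^n$
\[
 dF+p=-k^2G_kp-\delta G_k(dp)+dG_k(\delta q)+ik\,dG_k(p+q).
\]
Moreover $(\dirac-ik)F=-p-q$, so $\delta F+q=ikF-(dF+p)$. By
\eqref{eq:Hminus}, the fields $F$, $dF+p$ and $\delta F+q$ are in $L_2(B_R)$,
boundedly in $h$ and continuously in $k$. Now compare with \eqref{eq:glue} for
$t=1$.
\end{proof}

We set $E_kh=f^++f^-$, which means that
\begin{equation}\label{eq:plemelj}
   f^+=E_k^+h,\qquad f^-=-E_k^-h.
\end{equation}
These are the Plemelj formulas, so $E_k$ is the realization on $\mH$ of the
principal value Cauchy integral whose matrices are written out in
\cite[Sec.~4]{HR}. By Lemma~\ref{lem:cauchy} it is bounded, and norm continuous
in $k$.

\section{Uniqueness}\label{sec:uniqueness}

From now on $k$ stands for the piecewise constant function equal to $k_\pm$ in
$\Omega^\pm$. A \emph{Dirac field} is a piecewise field $F$ such that $dF$ is a
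piecewise field, $\dirac F=ikF$, and $F^-$ is outgoing. Its traces are denoted
$f^\pm\in\mH$. A \emph{Maxwell pair} of degree $j$, $0\le j\le n-1$, consists of
piecewise fields $X$ and $Y$ of degrees $j$ and $j+1$, outgoing in $\Omega^-$,
with
\[
   dX=ikY,\qquad \delta Y=ikX .
\]
Then $\delta X=dY=0$, so $X+Y$ is a Dirac field.

\begin{prop}\label{prop:pair}
If a Maxwell pair satisfies $\nu\wedg X^+=t\,\nu\wedg X^-$ and
$\nu\lctr Y^+=s\,\nu\lctr Y^-$, with $t/s\in\swp(k_-,k_+)$, then $X=Y=0$.
\end{prop}

\begin{proof}
By \eqref{eq:glue}, $d[X]_t=[ikY]_t$ and $\delta[Y]_s=[ikX]_s$. Integrating
$\scl{d[X]_t}{[Y]_s}$ by parts over $B_R$ gives $I^++t\bar sI^-=0$, where
$\kappa_\pm=k_\pm/i$ and
\begin{align*}
 I^+&=\int_{\Omega^+}(\kappa_+|Y|^2+\bar\kappa_+|X|^2)\,dx,\\
 I^-&=\int_{\Omega^-_R}(\kappa_-|Y|^2+\bar\kappa_-|X|^2)\,dx
      +\int_{|x|=R}\scl{\hat x\wedg X}Y\,d\sigma .
\end{align*}
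In particular $I^-$ does not depend on $R$. Note that in each domain $X$
vanishes identically if and only if $Y$ does.

Let $F=X+Y$ and suppose that $F^-\ne0$. We claim that $I^-\in S_{\phi_-}$. If
$\phi_-<\pi/2$, letting $R\to\infty$ shows that $I^-$ is a combination of
$\kappa_-$ and $\bar\kappa_-$ with positive coefficients. If $\phi_-=\pi/2$,
then
\[
 2\re I^-=\int_{|x|=R}\scl{\hat xF}F\,d\sigma
   =\int_{|x|=R}\big(|F|^2-\tfrac12|(\hat x-1)F|^2\big)\,d\sigma .
\]
So $2\re I^-=\lim_{R\to\infty}\int_{|x|=R}|F|^2d\sigma$, which is positive by
Rellich's lemma. This proves the claim.

It follows that $I^+\ne0$. Hence $I^+\in S_{\phi_+}$ if $\phi_+<\pi/2$, and
$I^+$ is imaginary if $\phi_+=\pi/2$. In both cases $t/s=-|s|^{-2}I^+/I^-$ lies
in the set excluded in Definition~\ref{defn:wp}. Therefore $F^-=0$. Then the
extension of $F^+$ by zero solves $\dirac F=ik_+F$ in $\R^n$. Being real
analytic and compactly supported, it vanishes.
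\end{proof}

Every Dirac field is a sum of Maxwell pairs. Indeed
$dF_{j-1}+\delta F_{j+1}=ikF_j$, so we may set
\begin{equation}\label{eq:XY}
 X_j=\frac{\delta F_{j+1}}{ik}=F_j-\frac{dF_{j-1}}{ik},\qquad
 Y_j=\frac{dF_j}{ik}=F_{j+1}-\frac{\delta F_{j+2}}{ik}.
\end{equation}
Then $dX_j=ikY_j$, $\delta Y_j=ikX_j$ and $F_j=X_j+Y_{j-1}$, where
$X_n=Y_{-1}=0$.

\begin{defn}
A jump matrix is \emph{noncritical} if
\[
  t_j/s_j\notin\Sigma\quad\text{and}\quad t_{j-1}/s_{j+1}\notin\Sigma,
  \qquad 1\le j\le n-1 .
\]
An index $j\in\{0,\dots,n-1\}$ is \emph{decoupled} if $t_{j-1}=\hk t_j$ (unless
$j=0$) and $s_{j+2}=\hk s_{j+1}$ (unless $j=n-1$). The matrix is
\emph{admissible for $(k_-,k_+)$} if it is noncritical,
$t_j/s_{j+1}\in\swp(k_-,k_+)$ for $0\le j\le n-1$, and either all even or all
odd indices are decoupled.
\end{defn}

\begin{prop}\label{prop:unique}
Let $M$ be admissible for $(k_-,k_+)$, let $f^0\in\mH$, and let $F$ be a Dirac
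field with $f^+=M(f^-+f^0)$.
\begin{enumerate}
\item[(i)] If $j$ is decoupled and
\begin{equation}\label{eq:nosource}
  ik_-\,\nu\wedg f^0_j+d(\nu\wedg f^0_{j-1})=0,\qquad
  ik_-\,\nu\lctr f^0_{j+1}+\delta(\nu\lctr f^0_{j+2})=0,
\end{equation}
then $X_j=Y_j=0$.
\item[(ii)] If $f^0=0$, then $F=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{eq:XY} and \eqref{eq:commute},
\begin{align*}
 \nu\wedg X_j^\pm&=\nu\wedg f_j^\pm+(ik_\pm)^{-1}d(\nu\wedg f^\pm_{j-1}),\\
 \nu\lctr Y_j^\pm&=\nu\lctr f_{j+1}^\pm
     +(ik_\pm)^{-1}\delta(\nu\lctr f^\pm_{j+2}).
\end{align*}
Insert $f^+=M(f^-+f^0)$. Decoupling says that $t_{j-1}/k_+=t_j/k_-$ and
$s_{j+2}/k_+=s_{j+1}/k_-$ whenever the corresponding terms are present, and the
terms with $f^0$ cancel by \eqref{eq:nosource}. We obtain
\begin{equation}\label{eq:pairjump}
 \nu\wedg X_j^+=t_j\,\nu\wedg X_j^-,\qquad
 \nu\lctr Y_j^+=s_{j+1}\,\nu\lctr Y_j^-,
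\end{equation}
and Proposition~\ref{prop:pair} applies.

(ii) By (i), the pairs of one parity vanish. For $j$ of the other parity we then
have $X_j=F_j$ and $Y_j=F_{j+1}$. So \eqref{eq:pairjump} is part of
$f^+=Mf^-$, and these pairs vanish too.
\end{proof}

\section{Existence}\label{sec:existence}

The next lemma is the only place where $\Sigma$ enters an estimate. We use
repeatedly that weak convergence in $L_{2,\loc}$ implies strong convergence in
$H^{-1}_\loc(\R^n)$, by Rellich's compactness theorem.

\begin{lem}\label{lem:compact}
Let $t,s\ne0$ and $t/s\notin\Sigma$. Let $u$ run through a sequence of piecewise
fields such that $u\to0$ and $du\to0$ weakly in $L_{2,\loc}$, and
\[
   d[u]_t\to0,\qquad\delta[u]_s\to0\qquad\text{in }H^{-1}_\loc(\R^n).
\]
Then $u\to0$ strongly in $L_{2,\loc}$.
\end{lem}

\begin{proof}
The hypotheses survive multiplication by a smooth cutoff. So we may assume that
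the fields are supported in a fixed compact subset of $\Omega^+$, of
$\Omega^-$, or of one of the sets $V$. Extend $u^\pm$ by zero. Passing to a
subsequence, assume that $\|u^+\|_{L_2}\to a$ and $\|u^-\|_{L_2}\to b$. We must
show that $a=b=0$.

Plancherel's theorem and \eqref{eq:symbol} give, for $v,w\in L_2(\R^n)$,
\[
 (v,w)_{L_2}=(v,w)_{H^{-1}}+(dv,dw)_{H^{-1}}+(\delta v,\delta w)_{H^{-1}} .
\]
Take $w=[u]_s$, for which $w\to0$ and $\delta w\to0$ in $H^{-1}$. Then
$(v,w)_{L_2}\to0$ whenever $v$ is bounded in $L_2$ and $dv\to0$ in $H^{-1}$.
The choice $v=[u]_t$ yields
\begin{equation}\label{eq:balance}
   a^2+t\bar s\,b^2=0 .
\end{equation}
So we are done if one of $a,b$ is zero, as happens away from $\bdy$. Suppose
that $a,b>0$. By \eqref{eq:reflect} we may also choose $v=u^++\rho^*u^+$ and
$v=u^-+\rho^*u^-$. With \eqref{eq:C}, these choices yield
\[
   a^2\le C(\bdy)^{1/2}|s|\,ab,\qquad |s|\,b^2\le C(\bdy)^{1/2}ab .
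\]
Thus $a^2/(|s|b)^2$ lies between $1/C(\bdy)$ and $C(\bdy)$. By
\eqref{eq:balance} this number equals $-t/s$, a contradiction.
\end{proof}

\begin{prop}\label{prop:strong}
Let $M$ be noncritical. Let $F$ run through a sequence of Dirac fields such that
$F\to0$ and $dF\to0$ weakly in $L_{2,\loc}$, and $g=f^+-Mf^-\to0$ in $\mH$. Then
$f^\pm\to0$ in $\mH$.
\end{prop}

\begin{proof}
By \eqref{eq:glue} and \eqref{eq:Hminus},
\begin{equation}\label{eq:first}
 d[F_j]_{t_j}=[dF_j]_{t_j}-\nu\wedg g_j,\qquad
 \delta[F_j]_{s_j}=[\delta F_j]_{s_j}-\nu\lctr g_j
\end{equation}
tend to zero in $H^{-1}_\loc$. Here we take $s_0=t_0$ and $t_n=s_n$, which is
possible since $\delta$ annihilates degree $0$ and $d$ annihilates degree $n$.
As $t_j/s_j\notin\Sigma$, Lemma~\ref{lem:compact} shows that $F\to0$ strongly.

Next let $u=dF_{j-1}=ikF_j-\delta F_{j+1}$, where $1\le j\le n-1$. Then $du=0$.
Applying $d$ and $\delta$ to \eqref{eq:first} gives
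\[
 d[u]_{t_{j-1}}=d(\nu\wedg g_{j-1}),\qquad
 \delta[u]_{s_{j+1}}=\delta[ikF_j]_{s_{j+1}}-\delta(\nu\lctr g_{j+1}).
\]
Both tend to zero in $H^{-1}_\loc$, by \eqref{eq:Hminus} and the strong
convergence of $F$. As $t_{j-1}/s_{j+1}\notin\Sigma$, Lemma~\ref{lem:compact}
shows that $dF_{j-1}\to0$ strongly. Finally $dF_{n-1}=ikF_n$ and
$\delta F=ikF-dF$. So $F$, $dF$ and $\delta F$ all tend to zero strongly, and
hence so do the traces.
\end{proof}

\begin{prop}\label{prop:invert}
If $M$ is admissible for $(k_-,k_+)$ and $W^{-1}$ is admissible for
$(k_+,k_-)$, then $T=E^+_{k_+}W+ME^-_{k_-}$ is invertible on $\mH$.
\end{prop}

\begin{proof}
To $h\in\mH$ we associate the piecewise fields
\begin{equation}\label{eq:twofields}
  F=(\mC_{k_+}Wh,\ \mC_{k_-}h),\qquad
  \tilde F=(\mC_{k_-}h,\ -\mC_{k_+}Wh).
\end{equation}
The first is a Dirac field, and the second is a Dirac field with $k_+$ and $k_-$
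interchanged. By \eqref{eq:plemelj} we have $\tilde f^+=h+f^-$ and
$\tilde f^-=Wh-f^+$, and so
\begin{equation}\label{eq:chain}
 f^+-Mf^-=Th,\qquad
 \tilde f^+-W^{-1}\tilde f^-=f^-+W^{-1}f^+,\qquad
 h=\tilde f^+-f^- .
\end{equation}

(i) \emph{$T$ is injective.} Let $Th=0$, and read \eqref{eq:chain} from left to
right. Proposition~\ref{prop:unique}(ii) gives $F=0$, and then $\tilde F=0$.
Hence $h=0$.

(ii) \emph{$T$ is semi-Fredholm, for any wavenumbers, as soon as $M$ and
$W^{-1}$ are noncritical.} Let $h\to0$ weakly and $Th\to0$ strongly along a
sequence. By Lemma~\ref{lem:cauchy}, the fields $F$, $\tilde F$ and their
exterior derivatives tend to zero weakly. Read \eqref{eq:chain} again.
Proposition~\ref{prop:strong} gives $f^\pm\to0$, and then $\tilde f^\pm\to0$.
Hence $h\to0$ strongly. It follows that the null space of $T$ contains no
infinite orthonormal sequence, and that $T$ is bounded below on its orthogonal
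complement.

(iii) \emph{$T$ has index zero.} A jump matrix is freely parametrized by $t_0$,
$t_1$ and the $2n-2$ quotients $t_j/s_j$ and $t_{j-1}/s_{j+1}$. Since
$\C\setminus(\Sigma\cup\{0\})$ is path connected, we can deform $M$ and $W^{-1}$
to $I$ through noncritical matrices. We can also move $k_+$ to $k_-$ within
$\{k\ne0:\im k\ge0\}$. By Lemma~\ref{lem:cauchy} and (ii), this gives a norm
continuous path of semi-Fredholm operators from $T$ to
$E^+_{k_-}+E^-_{k_-}=I$. The index is constant along such a path
\cite[Thm.~IV.5.17]{Kato}.
\end{proof}

\begin{cor}\label{cor:dirac}
If $M$ is admissible for $(k_-,k_+)$, then for each $f^0\in\mH$ there is a
unique Dirac field with $f^+=M(f^-+f^0)$, and it depends boundedly on $f^0$. For
any $W$ as in Proposition~\ref{prop:invert}, it is the field $F$ in
\eqref{eq:twofields} with $h=T^{-1}Mf^0$.
\end{cor}

\begin{proof}
By Propositions~\ref{prop:unique}(ii) and~\ref{prop:invert} and
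\eqref{eq:chain}, it only remains to exhibit one such $W$. Let $W^{-1}$ have
$t_j=1/\hk$ for even $j$, $t_j=1$ for odd $j$, and $s_{j+1}=\lambda t_j$ with
$\lambda>0$. For the interchanged wavenumbers, whose ratio is $1/\hk$, the odd
indices are decoupled. Moreover $t_j/s_{j+1}>0$, and the matrix is noncritical
when $\lambda$ is large.
\end{proof}

\section{The 2D and 3D jump matrices}\label{sec:matrices}

We now complete the proof of Theorems~\ref{thm:2d} and~\ref{thm:3d}. With
$\zeta=\hk/|\hk|$, the matrices \eqref{eq:M2} and \eqref{eq:M3} have the
following entries and quotients. For $W^{-1}$, decoupling refers to the ratio
$1/\hk$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|cc|cc}
 & 2D, $M$ & 2D, $W^{-1}$ & 3D, $M$ & 3D, $W^{-1}$\\ \hline
$t_0,\dots,t_{n-1}$ & $\hk,\ 1$ & $1/|\hk|,\ 1/\zeta$
   & $1/\hk,\ 1,\ 1/\hk$ & $1,\ \hk,\ |\hk|$\\
$s_1,\dots,s_n$ & $\he,\ |\hk|$ & $1,\ 1/\hk$
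   & $1/\he,\ \hk/\he,\ 1/\zeta$ & $1,\ \hk,\ 1$\\ \hline
$t_j/s_j$ & $1/\he$ & $1/\zeta$ & $\he,\ 1/\hm$ & $\hk,\ 1/\zeta$\\
$t_{j-1}/s_{j+1}$ & $\zeta$ & $\zeta$ & $1/\hm,\ \zeta$ & $1/\hk,\ \hk$\\
$t_j/s_{j+1}$ & $\hk/\he,\ 1/|\hk|$ & $1/|\hk|,\ |\hk|$
   & $\he/\hk,\ \he/\hk,\ 1/|\hk|$ & $1,\ 1,\ |\hk|$\\
decoupled & $1$ & $0$ & $0,\ 2$ & $1$
\end{tabular}
\end{center}

If $\hk\notin(-\infty,0]$, the hypotheses of the theorems therefore make $M$
admissible for $(k_-,k_+)$ and $W^{-1}$ admissible for $(k_+,k_-)$. By
Proposition~\ref{prop:invert}, the operator in \eqref{eq:bie} is invertible.

If $\hk<0$, only well-posedness is claimed, and we modify $M$. In 2D we take
$s_2=\lambda$, and in 3D we take $t_0=\lambda s_1$ and $s_3=\lambda t_2$, with
$\lambda>0$ large. The affected quotients $t_j/s_{j+1}$ become $\lambda^{\pm1}$,
the affected quotients $t_{j-1}/s_{j+1}$ become $(\hk/\lambda)^{\pm1}$, and the
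listed indices remain decoupled. So $M$ is admissible in this case too.

It remains to identify the fields. Put $q=n-2$, and
\[
 (X,Y)=(ikU,\nabla U)\quad\text{if }n=2,\qquad\quad
 (X,Y)=(E,{*B})\quad\text{if }n=3.
\]
Define $X^0,Y^0$ in the same way from the incoming wave, with wavenumber $k_-$.
Then \eqref{eq:helm} and \eqref{eq:maxw} both ask for a Maxwell pair of degree
$q$ with
\begin{equation}\label{eq:physical}
 \nu\wedg X^+=t_q(\nu\wedg X^-+a),\qquad
 \nu\lctr Y^+=s_{q+1}(\nu\lctr Y^-+b),
\end{equation}
where $a=\nu\wedg X^0$ and $b=\nu\lctr Y^0$. There is at most one such pair, by
Proposition~\ref{prop:pair}. By \eqref{eq:commute}, the trace $f^0$ of
$X^0+Y^0$ is given by
\begin{equation}\label{eq:data}
 \nu\wedg f^0=a-(ik_-)^{-1}da,\qquad
 \nu\lctr f^0=b-(ik_-)^{-1}\delta b .
\end{equation}
We use nothing else about the data, so $a$ and $b$ may be arbitrary tangential
and normal traces of fields of degrees $q$ and $q+1$.

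Let $F$ be the Dirac field from Corollary~\ref{cor:dirac}. The indices $j\ne q$
are decoupled, and \eqref{eq:data} gives \eqref{eq:nosource} for them. By
Proposition~\ref{prop:unique}(i), $F=X_q+Y_q$ is a single Maxwell pair. The
relation $f^+=M(f^-+f^0)$ contains \eqref{eq:physical}, so this pair is the
solution, and it depends boundedly on $f^0$. When $\hk\notin(-\infty,0]$, the
density $T^{-1}Mf^0$ is the $h^-$ of Section~\ref{sec:results}, and
Corollary~\ref{cor:dirac} gives $F^\pm=\mC_{k_\pm}h^\pm$. This finishes the
proof of both theorems.\qed

\section{The condition on the permeabilities}\label{sec:example}

We end by showing that $\hm\notin\Sigma$ cannot be dropped from the first
assertion of Theorem~\ref{thm:3d}. Let $\Omega^+$ be the unit ball, $k_-=1$,
$k_+=i$ and $\he=1$. Then $\he\notin\Sigma$ whatever $C(\bdy)$ is, and
$\he/\hk=-i\in\swp(k_-,k_+)$, but $\hm=-1$.

Let $Z$ be a spherical harmonic of large degree $l$, extended homogeneously of
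degree zero, and put $r=|x|$ and $v=x\times\nabla Z$. The fields
$E=r^{-1}\psi(r)v$ and $B=\nabla\times E/(ik)$ solve Maxwell's equations when
$\psi$ is a multiple of $rj_l(kr)$ or $rh^{(1)}_l(kr)$, where $j_l$ and
$h^{(1)}_l$ are the spherical Bessel and Hankel functions. On the unit sphere,
\[
  \nu\times E=\psi(1)\,\nu\times v,\qquad
  \nu\times B=-(ik)^{-1}\psi'(1)\,v .
\]
Let $\psi_0,\psi_+,\psi_-$ be the multiples of $rj_l(k_-r)$, $rj_l(k_+r)$ and
$rh_l^{(1)}(k_-r)$ which equal $1$ at $r=1$. Their expansions in powers of $r$
show that
\[
  \psi_0'(1)=l+1+O(1/l),\quad \psi_+'(1)=l+1+O(1/l),\quad
  \psi_-'(1)=-l+O(1/l).
\]
Take the incoming, interior and exterior fields given by $\psi_0$, $A\psi_+$ and
$(A-1)\psi_-$. They solve \eqref{eq:maxw} if
$A\psi_+'(1)=\hm\big((A-1)\psi_-'(1)+\psi_0'(1)\big)$, that is, if
\[
  A=\frac{\psi_-'(1)-\psi_0'(1)}{\psi_+'(1)+\psi_-'(1)}=-2l+O(1).
\]
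Thus $\nu\times E^+$ and $\nu\times B^+$ are multiples of $\nu\times E^0$ and
$\nu\times B^0$, by factors of modulus $2l+O(1)$. By \eqref{eq:data} these two
incoming traces control $\|f^0\|_\mH$, while $\|f^+\|_\mH$ is controlled by the
$L_2(\Omega^+)$ norm of $E^+$ and $B^+$. Letting $l\to\infty$, we see that the
solution does not depend boundedly on $f^0$. Uniqueness, on the other hand,
holds for every $\hm$ when $\he/\hk\in\swp(k_-,k_+)$, by
Proposition~\ref{prop:pair}.

\end{document}
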